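# Potential Nonrelativistic QCD and the Heavy Quarkonium Ground State at Fourth Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the $\mathcal O(\alpha_s^6m_q)$ correction to the ground-state energy of heavy quarkonium in the non-annihilation channel, including its non-logarithmic spin-independent part. The result is expressed through two matching constants that are still unknown, the four-loop static coefficient and the three-loop $1/m_q$ coefficient. All bound-state matrix elements are found in closed form, apart from the known Bethe logarithm and one new constant of the same type. For the latter we give a convergent integral and its exact large-$N_c$ value. We apply the result to the $t\bar t$ threshold.

## 1. INTRODUCTION

The ground-state energy of a weakly coupled quark-antiquark pair connects a measurable resonance position with the heavy-quark mass $m_q$. Its third-order (N³LO) correction was obtained in Refs. [1–3] and reviewed in Ref. [4], with the three-loop static coefficient $a_3$ left as a parameter. That coefficient has since been computed [5]. The N³LO result has been extended to all levels and to unequal masses [6], and higher-order logarithms have been resummed [7].

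Several ingredients of the fourth order (N⁴LO) now exist. Pineda gave the two-loop ultrasoft self-energy in operator form [8], building on Ref. [9]. Mishima, Sumino and Takaura computed the two-loop Hamiltonian [10], and Sumino and Ueda added its annihilation part [11]. The $P$-wave hyperfine splitting has been evaluated at this order [12]. To our knowledge the N⁴LO binding energy itself has not been derived, and even its Coulomb part has not been found analytically.

Here we carry out this bound-state calculation for the ground state. The main new information is the non-logarithmic spin-independent term. The logarithms and the spin dependence, parts of which follow from Ref. [7], are kept throughout.

The result has three limitations.

- Like the formula of Ref. [4], it contains uncomputed matching constants. These are now $a_4$ and $b_3$.
- The new Bethe-type constant is given by an explicit integral for any $N_c$, but we evaluate it only for $N_c\to\infty$.
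- The annihilation contact terms [11] are omitted. They can be added through the first row of Table 1.

Section 2 states the effective-theory input. Section 3 derives the four contributions to the energy and gives their sum. Section 4 treats the top-quark threshold.

## 2. EFFECTIVE THEORY AT FOURTH ORDER

We use potential NRQCD [13] with $n_l$ massless flavors and assume $m_q\alpha_s^2\gg\Lambda_{\rm QCD}$. The pole mass $m_q$ is set to one and $d=3-2\epsilon$. We write $\zeta_n=\zeta(n)$, $\mathbf S^2=S(S+1)$ and

$$a=\frac{\alpha_s}{\pi},\qquad \mathcal D=-\frac{d}{d\ln\mu}=\sum_i\hat\beta_i\,a^{i+2}\,\partial_a .$$

Thus $\hat\beta_i=2\beta_i$ in the notation of Ref. [4], with $\hat\beta_0=\frac{11}2-\frac{n_l}3$ and $\hat\beta_1=\frac{51}4-\frac{19n_l}{12}$. The static potential is

$$V(q)=-\frac{4\pi C_F\alpha_V(q)}{q^2},\qquad \alpha_V(q)=\alpha_s(q)\Big[1+\sum_i\hat a_i\,a^i(q)\Big],\qquad \hat a_i=\frac{a_i}{4^i}.$$

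With $\mathbf q=\mathbf p'-\mathbf p$ and $P^2=(p^2+p'^2)/2$, the leading relativistic $S$-wave operators are

$$
-\frac{p^4}{4}+\frac{\pi^2C_F\alpha_s^2}{q}\,(b_1+b_2a+b_3a^2)
+\pi C_F\alpha_s\Big[\sum_{0\le j\le i\le2}c_{ij}\,a^i\ln^jq-4(1+\hat a_1a+d_2a^2)\frac{P^2}{q^2}\Big]. \tag{1}
$$

Here the coupling and the factorization scale are both taken at $q$. We use the on-shell operator basis of Refs. [2,10] and the subtraction scheme of Ref. [8]. In this scheme the ultrasoft poles, with their full $d$-dimensional operator, are added to the bare Hamiltonian. These conventions define $a_4$ and $b_3$.

For $N_c=3$ the coefficients already needed at N³LO are [2,8]

$$b_1=-\tfrac73,\qquad b_2=-\tfrac{665}{36}+\tfrac{409}{216}n_l,\qquad c_{00}=\tfrac43\mathbf S^2,$$

$$c_{10}=\tfrac{128}{15}+\big(\tfrac{14}{9}-\tfrac{10}{27}n_l\big)\mathbf S^2,\qquad c_{11}=-\tfrac{161}{9}+7\,\mathbf S^2 .$$

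Equations (11)–(13) of Ref. [10], for one heavy flavor and $\mu=q$, give

$$
\begin{aligned}
c_{22}={}&-\tfrac{1825}{18}+\tfrac{109}{27}n_l+\big(38-\tfrac53n_l\big)\mathbf S^2,\\
c_{21}={}&\tfrac{77\pi^2}{9}-\tfrac{1313}{12}+\tfrac{2773}{324}n_l+\big(\tfrac{292}{9}-\tfrac{230\pi^2}{27}-\tfrac{91}{27}n_l\big)\mathbf S^2,\\
4c_{20}={}&\tfrac{27\pi^4}{16}+\tfrac{1285}{6}\zeta_3-\tfrac{11}{3}\pi^2\ln2+\tfrac{101203\pi^2}{1944}+\tfrac{78665}{324}+\tfrac{163+220\pi^2}{81}n_l-\tfrac{16}{9}\hat a_1'\\
&-\Big[\tfrac{3\pi^4}{4}+\tfrac{1181}{6}\zeta_3+\tfrac{121}{9}\pi^2\ln2+\tfrac{1181\pi^2}{81}-\tfrac{33853}{162}
+\big(\tfrac{52\zeta_3+10\pi^2}{9}+\tfrac{1777}{81}\big)n_l-\tfrac{100}{243}n_l^2\Big]\mathbf S^2,\\
16d_2={}&\tfrac{9\pi^4}{4}+114\zeta_3-\tfrac{266\pi^2}{3}+\tfrac{7919}{18}-\big(\tfrac{52}{3}\zeta_3+\tfrac{1901}{27}-\tfrac{4\pi^2}{9}\big)n_l+\tfrac{100}{81}n_l^2-32\hat a_1' .
\end{aligned}\tag{2}
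$$

The terms with $\hat a_1'$ come from the subtraction. The one-loop ultrasoft pole $C_Fa/(3\epsilon)$ multiplies $8\pi\alpha_V(C_AP^2/q^2+C_F-C_A/2)$. In $d$ dimensions the one-loop coefficient of $\alpha_V$ is $\hat a_1+\epsilon\hat a_1'$, where

$$\hat a_1'=\big(\tfrac{28}9-\tfrac{\zeta_2}2\big)\beta_0-\tfrac{10}9C_A .$$

Let $\Delta=p^2+V_o-E$, where $V_o$ is the octet potential. Through one loop $V_o=-\rho V$ with $\rho=1/(N_c^2-1)$. The subtracted ultrasoft energy shift is $C_F\langle\mathbf r\,\Delta^3f\,\mathbf r\rangle$, with [8]

$$
f=-\frac a9(6\lambda-5)+\frac{a^2}{108}\Big\{2\hat\beta_0(18\lambda^2-60\lambda+67+3\pi^2)+C_A\,f_A(\lambda)\Big\}, \tag{3}
$$

$$f_A(\lambda)=168+16\pi^2-144\zeta_3-6(13+4\pi^2)\lambda,\qquad \lambda=\ln(2\Delta/\mu).$$

Its scale dependence is compensated by that of the Hamiltonian,

$$
\frac{dH}{d\ln\mu}=-C_F\Big(\frac{2a}{3}+\frac{\gamma_{us}a^2}{9}\Big)\mathcal O,\qquad \gamma_{us}=\big(\tfrac{47}{3}+2\pi^2\big)C_A-\tfrac{10}{3}T_Fn_l. \tag{4}
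$$

The operator $\mathcal O$ is the on-shell form of $\mathbf r\Delta^3\mathbf r$. With $W=V_o-V$, it reads to the required accuracy [8]

$$
\mathcal O=r^2W^3+4W\,[\,W+(rW)'+rV'\,]+2\{p^2,W\}+2\nabla^2V_o . \tag{5}
$$

The dipole coupling has no $\mathcal O(\alpha_s)$ correction [9]. Higher multipoles and recoil first contribute at fifth order.

## 3. GROUND-STATE ENERGY AT $\mathcal O(\alpha_s^6m_q)$

We expand in $\alpha_s=\alpha_s(\mu_s)$ with $\mu_s=C_F\alpha_sm_q$. We put $E^C=-C_F^2\alpha_s^2m_q/4$ and $L=-\ln(C_F\alpha_s)$. The fourth-order correction has four sources:

1. the static potential, inserted up to four times;
2. the operators (1), inserted once in the exact static state;
3. the ultrasoft shift in that state;
4. double insertions of relativistic operators, and the operators of higher dimension.

### 3.1. Static potential

Write the eigenvalue of $p^2+V$ as $-\kappa^2$. Set $x=2\kappa r$, $V=-2\kappa\nu(x)/r$ and $\psi\propto e^{-x/2}w(x)$. The Schrödinger equation takes the standard Sturmian form

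$$(1+N-\nu)\,w=0,\qquad N=-x\partial_x^2-(2-x)\partial_x .$$

For the average $\langle F\rangle_0=\int_0^\infty xe^{-x}F\,dx$, the Laguerre polynomials $L_n\equiv L_n^{(1)}$ obey $NL_n=nL_n$ and $\langle L_n^2\rangle_0=n+1$.

Define

$$\frac{x^t}{\Gamma(2+t)}=\sum_jp_j\,t^j,\qquad \frac{1+t}{\cos(\pi t/2)}=\sum_j\gamma_jt^j,\qquad \frac{\alpha_V(q)}{\alpha_V(2\kappa)}=\sum_jv_j\frac{\ell^j}{j!},$$

where $\ell=\ln(2\kappa/q)$. Then $\gamma_0=\gamma_1=1$, $\gamma_2=\gamma_3=\frac34\zeta_2$ and $\gamma_4=\frac{75}{64}\zeta_4$, while $v_j=\mathcal D^j\alpha_V/\alpha_V$ is of order $a^j$. The Fourier transform of $q^{-2-t}$ gives

$$
\nu=\sum_i\nu_ip_i,\qquad \nu_i=\frac1Z\sum_j\gamma_jv_{i+j},\qquad Z=\frac{2\kappa}{C_F\alpha_V(2\kappa)} . \tag{6}
$$

This basis is convenient because $\langle p_j\rangle_0=0$ for $j>0$.

Let $R$ be the inverse of $N$ on the span of the $L_n$ with $n\ge1$, and zero on constants. Put $A_{ij}=\langle p_iRp_j\rangle_0$, $B_{ijk}=\langle p_iRp_jRp_k\rangle_0$, $A=A_{11}$ and $B=B_{111}$. The lowest eigenvalue of $1+N-\nu$ must vanish. Through fourth order this reads

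$$
1=\nu_0+A\nu_1^2+2A_{12}\nu_1\nu_2+B\nu_1^3+A_{22}\nu_2^2+2A_{13}\nu_1\nu_3+(2B_{211}+B_{121})\nu_1^2\nu_2+C\nu_1^4 . \tag{7}
$$

Here $C=\langle yRyRyRy\rangle_0-A\langle\varphi^2\rangle_0$, with $y=p_1=\ln x+\gamma_E-1$ and $\varphi=Ry$.

The Laguerre generating function yields

$$\sum_j\langle L_np_j\rangle_0\,t^j=\frac{(-t)_n}{n!},\qquad \langle L_j\,yL_n\rangle_0=-\frac{j+1}{n-j}\quad(j<n),\qquad \langle yL_n^2\rangle_0=(n+1)(H_{n+1}-1),$$

where $H_n$ is the harmonic number. Hence $\varphi=-\sum_{n\ge1}L_n/[n^2(n+1)]$.

Write $h=\sum_{j<n}1/j$, $h_2=\sum_{j<n}1/j^2$ and $T=\sum_{j>n}1/j^2$. In $\langle L_n\,y\varphi\rangle_0$, partial fractions turn the terms with $j<n$, $j=n$ and $j>n$ into

$$\frac{h_2}{n}+\frac{2h}{n^2},\qquad \frac1{n(n+1)}-\frac{H_n}{n^2},\qquad \frac{H_n}{n^2}+\frac1{n+1}-\frac{n+1}{n}T .$$

Their sum is

$$
g_n\equiv\langle L_n\,y\varphi\rangle_0=\frac{1+h_2-(n+1)T}{n}+\frac{2h}{n^2}. \tag{8}
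$$

Every coefficient in Eq. (7) is now a single sum over $n\ge1$:

$$(A,\,A_{12},\,A_{22},\,A_{13})=\sum\frac{\big(1,\,-h,\,h^2,\,\frac12(h^2-h_2)\big)}{n^3(n+1)},\qquad (B,\,B_{211})=\sum\frac{(-1,\,h)\,g_n}{n^2(n+1)},$$

$$2B_{121}=A^2+\sum\frac{g_n^2}{n+1}-(\zeta_2-1)(\zeta_4-A),\qquad C=\sum\frac{g_n^2}{n(n+1)}-A(\zeta_4-A).$$

We used $2p_2=y^2-\zeta_2+1$ and $\langle\varphi^2\rangle_0=\zeta_4-A$.

The factors $1/(n+1)$ are removed by partial fractions and by the identity

$$\sum \frac{F_n}{n(n+1)}=F_1+\sum\frac{F_{n+1}-F_n}{n+1}.$$

What remains are multiple zeta values $\{F\}_p=\sum F/n^p$ of weight at most seven, which are tabulated [14]. Those of weight six and seven are as follows.

| Sum | Coefficients of $\zeta_6,\ \zeta_3^2$ | Sum | Coefficients of $\zeta_7,\ \zeta_2\zeta_5,\ \zeta_3\zeta_4$ |
|---|---|---|---|
| $\{h^2\}_4$ | $37/24,\ -1$ | $\{h^2\}_5$ | $-1,\ 1,\ -1/2$ |
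| $\{hh_2\}_3$ | $-121/48,\ 2$ | $\{hh_2\}_4$ | $61/16,\ -2,\ -1/4$ |
| $\{h_2^2\}_2$ | $59/24,\ -1$ | $\{h_2^2\}_3$ | $13/8,\ -5,\ 11/2$ |
| $\{hT\}_3$ | $53/24,\ -3/2$ | $\{hT\}_4$ | $-109/16,\ 5,\ -5/4$ |
| $\{h_2T\}_2$ | $3/16,\ 0$ | $\{h_2T\}_3$ | $75/8,\ -11/2,\ 0$ |
| $\{T^2\}_2$ | $-23/24,\ 1$ | $\{T^2\}_3$ | $-155/8,\ 14,\ -3$ |

We obtain

$$
\begin{aligned}
A&=1-\zeta_2+\zeta_3,\qquad A_{12}=-1+\zeta_3-\tfrac14\zeta_4,\qquad A_{13}=1-\zeta_4+2\zeta_5-\zeta_2\zeta_3,\\
A_{22}&=1+\zeta_2-\tfrac{11}{4}\zeta_4-\tfrac32\zeta_5+\zeta_2\zeta_3,\qquad B=2-3\zeta_3+\tfrac54\zeta_4+6\zeta_5-3\zeta_2\zeta_3,\\
B_{211}&=-2-2\zeta_2+\zeta_3+\tfrac{23}{4}\zeta_4-\tfrac12\zeta_5-\zeta_2\zeta_3-\tfrac{79}{48}\zeta_6+\tfrac32\zeta_3^2,\\
B_{121}&=-2-2\zeta_2+3\zeta_3+\tfrac{21}{4}\zeta_4-\tfrac{17}{2}\zeta_5+2\zeta_2\zeta_3-\tfrac{107}{16}\zeta_6+\tfrac{11}{2}\zeta_3^2,\\
C&=5+2\zeta_2-2\zeta_3-\tfrac{19}{2}\zeta_4-4\zeta_5+4\zeta_2\zeta_3+\tfrac94\zeta_6-\zeta_3^2+2\zeta_7-4\zeta_2\zeta_5+\tfrac72\zeta_3\zeta_4 .
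\end{aligned}
$$

Equations (6) and (7) are solved by

$$
\begin{aligned}
Z={}&1+v_1+\gamma_2(v_2+v_3)+\gamma_4v_4+Av_1^2+2(A+A_{12})v_1v_2+(B-A)v_1^3\\
&+2(\gamma_2A+A_{12}+A_{13})v_1v_3+(A+2A_{12}+A_{22})v_2^2+(C-2B+A-A^2)v_1^4\\
&+(3B+2B_{211}+B_{121}-2A-2A_{12}-\gamma_2A)v_1^2v_2 .
\end{aligned}
$$

Expand $Z\alpha_V=\alpha_s(1+\sum r_ia^i)$ at a common scale, and write $z=2\kappa/\mu_s=1+\sum z_ia^i$. Evolving the coupling from $2\kappa$ to $\mu_s$ gives

$$
\begin{aligned}
z_1&=r_1=\hat a_1+\hat\beta_0,\\
z_2&=r_2-\hat\beta_0z_1=\hat a_2+\hat\beta_1+\hat a_1\hat\beta_0+\big(\tfrac12\zeta_2+\zeta_3\big)\hat\beta_0^2,\\
z_3&=r_3-\hat\beta_0\big(z_2+\tfrac32z_1^2\big)-\hat\beta_1z_1,\\
z_4&=r_4-\hat\beta_0\big(z_3+4z_1z_2-\tfrac23z_1^3\big)-2\hat\beta_0^2z_1^2-\hat\beta_1\big(z_2+\tfrac32z_1^2\big)-\hat\beta_2z_1 .
\end{aligned}
$$

The static energy is $E^Cz^2$. Its fourth-order term is $E^Ca^4e_{\rm stat}$, where

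$$
\begin{aligned}
e_{\rm stat}={}&2\hat a_4+2\hat a_1\hat a_3+\hat a_2^2+2\hat\beta_3+4\hat a_1\hat\beta_2+(6\hat a_2-\hat a_1^2)\hat\beta_1+\big(8\hat a_3-2\hat a_1\hat a_2-\tfrac53\hat a_1^3\big)\hat\beta_0\\
&+\big(1+\tfrac52\zeta_2+2\zeta_3\big)(\hat\beta_1^2+2\hat\beta_0\hat\beta_2)+\big(-2+\tfrac{25}{2}\zeta_2+16\zeta_3\big)\hat a_1\hat\beta_0\hat\beta_1\\
&+\big[(2+9\zeta_2+12\zeta_3)\hat a_2+(-7+\zeta_2+8\zeta_3)\hat a_1^2\big]\hat\beta_0^2\\
&+\big(-5+17\zeta_2+32\zeta_3+\tfrac12\zeta_4+36\zeta_5-18\zeta_2\zeta_3\big)\hat\beta_0^2\hat\beta_1\\
&+\big(-5+11\zeta_2+32\zeta_3+\tfrac52\zeta_4+60\zeta_5-30\zeta_2\zeta_3\big)\hat a_1\hat\beta_0^3\\
&+\big(-\tfrac23+\zeta_2+14\zeta_3+\tfrac{147}{8}\zeta_4+38\zeta_5-12\zeta_2\zeta_3-\tfrac{425}{12}\zeta_6+31\zeta_3^2+4\zeta_7-8\zeta_2\zeta_5+7\zeta_3\zeta_4\big)\hat\beta_0^4 .
\end{aligned}\tag{9}
$$

### 3.2. Single relativistic insertions

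All the required matrix elements follow from one Mellin transform,

$$
I(s)=\frac1{\Gamma(s)}\int_0^\infty x^{s-1}e^{-x}w^2dx,\qquad
\langle q^{-s}\rangle=\frac{(2\kappa)^{3-s}(1-s)}{8\pi\cos(\pi s/2)}\,\frac{I(s)}{I(3)} . \tag{10}
$$

Through second order, $w=1+\nu_1\varphi+\nu_2Rp_2+\nu_1^2Ry\varphi$, with $\nu_1=v_1+v_2-v_1^2$ and $\nu_2=v_2$.

We find $I(0)=w(0)^2$ from $L_n(0)=n+1$ and $\sum g_n/n=\zeta_2-\zeta_3+\frac12\zeta_4$. Orthogonality gives $I(2)$. The values $I(1)$ and $I(3)$ then follow from the force and virial identities

$$w(0)^2=\int_0^\infty e^{-x}(\nu-x\nu')w^2dx,\qquad I(3)=\langle(\nu+x\nu')w^2\rangle_0 .$$

The results are

$$
\begin{aligned}
I(0)&=1-2\zeta_2\nu_1+2\zeta_3\nu_2+\big(2\zeta_2-2\zeta_3+\tfrac72\zeta_4\big)\nu_1^2,\\
I(1)&=1+2(1-\zeta_2)\nu_1+2(\zeta_3-1)\nu_2+\big(5-\zeta_2-5\zeta_3+\tfrac72\zeta_4\big)\nu_1^2,\\
I(2)&=1+(\zeta_4-A)\nu_1^2,\qquad I(3)=1+\nu_1+\zeta_4\nu_1^2 .
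\end{aligned}
$$

Derivatives are needed only at first order, where

$$I(s)=1-2\nu_1\sum_{n\ge1}\frac{(2-s)_n}{n!\,n^2(n+1)}.$$

Hence $I'(s)/\nu_1$ equals $4\zeta_3-2$, $4\zeta_3-2\zeta_2$ and $2A$ at $s=0,1,2$. Powers of $p^2$ are eliminated by $p^2\psi=-(\kappa^2+V)\psi$. Expanding Eq. (10) about these three points gives Table 1.

**Table 1.** Expectation values for $U=U_0+U_1\ell+U_2\ell^2/2$. Each equals the common factor times the sum of $U_0$, $U_1$, $U_2$ with the listed coefficients. Here $\eta=2\zeta_3-2\zeta_2-1$.

| Operator | Factor | $U_0$ | $U_1$ | $U_2$ |
|---|---|---|---|---|
| $U$ | $\kappa^3/\pi$ | $1-(1+2\zeta_2)v_1+\eta v_2+(2+6\zeta_2-2\zeta_3+\frac52\zeta_4)v_1^2$ | $-1+(2\zeta_2+4\zeta_3-1)v_1$ | $\frac34\zeta_2$ |
| $U/q$ | $\kappa^2/\pi^2$ | $1+(1-2\zeta_2)v_1+\eta v_2+(3+3\zeta_2-5\zeta_3+\frac52\zeta_4)v_1^2$ | $(4\zeta_3-2\zeta_2)v_1$ | $\frac14\zeta_2$ |
| $U/q^2$ | $\kappa/4\pi$ | $1-v_1-v_2+(1+\zeta_2-\zeta_3)v_1^2$ | $1+(1-2\zeta_2+2\zeta_3)v_1$ | $\frac34\zeta_2$ |
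| $UP^2/q^2$ | $\kappa^3/4\pi$ | $3+(1-8\zeta_2)v_1+(4\eta+1)v_2+(7+15\zeta_2-7\zeta_3+10\zeta_4)v_1^2$ | $-1+(14\zeta_3-2\zeta_2-1)v_1$ | $\frac94\zeta_2$ |
| $U_0\,p^4$ | $\kappa^4$ | $5-(4+16\zeta_2)v_1+(8\eta+4)v_2+(8+48\zeta_2+8\zeta_3+20\zeta_4)v_1^2$ | – | – |

We now insert Eq. (1), using

$$\alpha_s(2\kappa)=\alpha_s(1-\hat\beta_0z_1a^2),\qquad \ln q=-L+z_1a-\ell,$$

$$v_1=\hat\beta_0a+(\hat\beta_1+\hat a_1\hat\beta_0)a^2,\qquad v_2=2\hat\beta_0^2a^2 .$$

The fourth-order term is $E^C\alpha_s^2a^2e_{\rm rel}$, with

$$
e_{\rm rel}=-C_FR_m+C_F^2R_p-\tfrac12C_F^2R_c . \tag{11}
$$

The $1/m_q$, momentum-dependent and contact parts are

$$
\begin{aligned}
R_m={}&b_3+b_2\big[2\hat a_1+(3-2\zeta_2)\hat\beta_0\big]\\
&+b_1\big[2\hat a_2+\hat a_1^2+(3-2\zeta_2)\hat\beta_1+(5-6\zeta_2)\hat a_1\hat\beta_0+\big(2-\tfrac{13}{2}\zeta_2+9\zeta_3+\tfrac52\zeta_4\big)\hat\beta_0^2\big],\\
R_p={}&\tfrac32d_2+\tfrac{23}{4}\hat a_2+\tfrac{87}{8}\hat a_1^2+\big(\tfrac{11}{2}-5\zeta_2\big)\hat\beta_1+\big(\tfrac{81}{4}-25\zeta_2\big)\hat a_1\hat\beta_0
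+\big(\tfrac{31}{8}-\tfrac{91}{8}\zeta_2+\tfrac{79}{4}\zeta_3+\tfrac{25}{4}\zeta_4\big)\hat\beta_0^2,\\
R_c={}&c_{00}\big[3\hat a_2+3\hat a_1^2+(1-2\zeta_2)\hat\beta_1+(1-8\zeta_2)\hat a_1\hat\beta_0+\big(-5+\zeta_2+9\zeta_3+\tfrac52\zeta_4\big)\hat\beta_0^2\big]\\
&+(c_{10}-c_{11}L)(3\hat a_1-2\zeta_2\hat\beta_0)+c_{11}\big[4\hat a_1+(5-5\zeta_2-4\zeta_3)\hat\beta_0\big]\\
&+c_{20}+c_{21}(1-L)+c_{22}\big(L^2-2L+\tfrac32\zeta_2\big).
\end{aligned}
$$

### 3.3. Ultrasoft contribution

Choose $\mu=2\kappa$. By Eq. (4), the Hamiltonian then contains the additional term

$$-C_F\,\mathcal O(q)\big[\tfrac23a\ell+\tfrac13\hat\beta_0a^2\ell^2+\tfrac19\gamma_{us}a^2\ell\big].$$

Put $k=1+\rho=C_A/(2C_F)$ and scale out $\kappa$. Through first order $\nu=1+v_1y$, and Eq. (5) becomes

$$
\mathcal O=\frac{32\pi k^3}{q^2}\big[1+3v_1(\ell-1)\big]+\frac{32\pi^2k}{q}\big[(k+1)(1+2v_1\ell)-(k+3)v_1\big]+16\pi\big[1+v_1(\ell-1)\big]\Big(\frac{2kP^2}{q^2}+1-k\Big).
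$$

Table 1 gives $\langle\mathcal O\rangle=M_0+v_1M_1$, $\langle\mathcal O\ell\rangle=N_0+v_1N_1$ and $\langle\mathcal O\ell^2\rangle=N_2$, where

$$
\begin{aligned}
M_0&=8(k+1)^2(k+2),\qquad M_1=-8(k+1)\big[k^2-k+6+4\zeta_2(2k+1)\big],\\
N_0&=8(k^3+k-2),\qquad N_2=4\zeta_2(3k^3+4k^2+7k+6),\\
N_1&=-16k^3+4\zeta_2(5k^3-8k^2-17k+14)+16\zeta_3(k^3+8k^2+11k+4).
\end{aligned}
$$

For the retarded part define the average $\overline F=\langle\mathbf r\Delta^3F\,\mathbf r\rangle/\langle\mathcal O\rangle$, and write

$$
\overline{\ln\Delta}=\mathcal L_0+v_1\mathcal L_1,\qquad \mathcal B=\overline{\ln^2\Delta}\,\big|_{v_1=0}-\mathcal L_0^2-2\mathcal L_1 . \tag{12}
$$

Here $\mathcal L_0=-4L_1^E/M_0$ is fixed by the known Bethe logarithm $L_1^E=-81.5379$ [2,15]. Only the combination $\mathcal B$ is new.

In Eq. (3) we have $\lambda=\ln\Delta-L-\ln2+\ln z$, and the whole shift scales as $z^4$. With $\lambda_0=\mathcal L_0-L-\ln2$, the fourth-order term is therefore $E^C\alpha_s^2a^2e_{\rm us}$, where

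$$
\begin{aligned}
e_{\rm us}=\frac{C_F^3}{4}\Big\{&z_1\Big[\tfrac83N_0+\tfrac{M_0}{9}(24\lambda_0-14)\Big]+\tfrac19\gamma_{us}N_0-\tfrac{1}{108}C_AM_0f_A(\lambda_0)\\
&+\hat\beta_0\Big[\tfrac23N_1+\tfrac13N_2+\tfrac{M_1}{9}(6\lambda_0-5)-\tfrac{M_0}{54}\big(18\lambda_0^2-60\lambda_0+67+3\pi^2+18\mathcal B\big)\Big]\Big\}.
\end{aligned}\tag{13}
$$

To determine $\mathcal B$ we use Schwartz's resolvent method [16]. Let $\sigma=\sqrt{1+\omega}$ and introduce the $P$-wave Sturmian functions

$$e_n=(2\sigma r)^2e^{-\sigma r}L_n^{(3)}(2\sigma r)/\sqrt{(n+1)_3}.$$

At $v_1=0$ they diagonalize $r(\Delta+\omega)$, with eigenvalues $D_n=2\sigma(n+2)+2\rho$. Through first order in $v_1$,

$$
J(\omega)\equiv\Big\langle\mathbf r\frac1{\Delta+\omega}\mathbf r\Big\rangle=\sum_{n\ge0}\frac{f_n^2}{D_n}-2\rho v_1\sum_{j,n\ge0}\frac{f_j\,y_{jn}f_n}{D_jD_n},
$$

where

$$f_n=2\int_0^\infty r^2e^{-r}e_n\big[1+v_1\big(\varphi(2r)-\tfrac12\big)\big]dr,$$

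$$y_{nn}=H_{n+3}-1-\ln\sigma,\qquad y_{jn}=y_{nj}=-\frac{\sqrt{(j+1)_3/(n+1)_3}}{n-j}\quad(j<n).$$

Subtracting from $-\omega^3J$ its polynomial part at large $\omega$ leaves $G(\omega)=\langle\mathbf r\Delta^3(\Delta+\omega)^{-1}\mathbf r\rangle$. It follows that

$$
\overline{\ln^j\Delta}=j\int_0^\infty d\omega\,\ln^{j-1}\omega\,\Big[\frac1{1+\omega}-\frac{G(\omega)}{\langle\mathcal O\rangle}\Big],\qquad j=1,2 . \tag{14}
$$

The integrand falls as $\omega^{-3/2}$ up to logarithms. Equations (12) and (14) fix $\mathcal B$ for every $N_c$.

For $N_c\to\infty$ the octet propagates freely and $\Delta=1+p^2$. With $p=\cot(\theta/2)$, the Fourier transform of the series for $\varphi$ gives

$$\psi(p)\propto\frac{1+v_1\chi}{\Delta^2},\qquad \chi=-\frac12-\sum_{n\ge1}\frac{\sin(n+1)\theta}{n^2\sin\theta}.$$

An integration by parts in $\mathbf p$ yields

$$\langle\mathbf r\Delta^s\mathbf r\rangle=\frac{32}{\pi}\int_0^\pi d\theta\,(1+\cos\theta)(1+2v_1\chi)\big[(2s-3)\Delta^{s-3}-2(s-3)\Delta^{s-4}\big].$$

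At $v_1=0$ this is proportional to $\Gamma(\frac72-s)/\Gamma(6-s)$. Thus $\mathcal L_0=\frac32+2\ln2$, and the variance of $\ln\Delta$ is $2\zeta_2+\frac54$.

For the term linear in $v_1$ we use $\ln\Delta=2\ln2+2\sum_j\cos(j\theta)/j$. The integrals of $1$, $1/\Delta$ and $\ln\Delta$ against $\pi^{-1}\cot(\theta/2)\sin(n+1)\theta$ are $1$, $0$ and $2\ln2+2H_n+\frac1{n+1}$. Summing over $n$ gives $\mathcal L_1=2-\frac13\zeta_2-8\zeta_3$, and so

$$
\mathcal B_\infty=16\zeta_3+\tfrac83\zeta_2-\tfrac{11}{4}=20.869 . \tag{15}
$$

### 3.4. Double insertions and operators of higher dimension

These terms are ultraviolet divergent, so we use the $d$-dimensional Coulomb state. We reduce them to one singular expectation value, as is done for positronium [17].

Again scale out $\kappa$, and put $K=p^2+V+1$ and $c=C_A/C_F$. The spin structures are

$$\Sigma=\boldsymbol\sigma_1\cdot\boldsymbol\sigma_2,\qquad \xi=\Sigma^2/d,\qquad \mathcal T(\mathbf q)=q^2-\Sigma\,(\boldsymbol\sigma_1\cdot\mathbf q)(\boldsymbol\sigma_2\cdot\mathbf q).$$

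As in Ref. [10], $\Sigma^2$ and $\Sigma^4$ are held fixed until the poles have cancelled. Afterwards $\xi=3-\frac43\mathbf S^2$.

The parts of the $d$-dimensional Hamiltonian of Ref. [10] that act on an $S$ state are

$$
\begin{aligned}
\mathcal H_2={}&-\tfrac14p^4+\tfrac12\{p^2,V\}+uV^2+\tfrac{3-\xi}{4}\nabla^2V-\tfrac14V(q)\big[\mathcal T-(1-\xi)q^2\big],\\
\mathcal H_4={}&\tfrac18p^6+V(q)\Big[\tfrac{7}{32}(p^4+p'^4)-\tfrac{23}{16}(P^2)^2+\tfrac{11-4\xi}{16}q^2P^2+\tfrac{q^4}{64}-\tfrac{1-\xi}{16(d-1)}\big(p^2p'^2-(\mathbf p\cdot\mathbf p')^2\big)\Big]\\
&+\tfrac12(V^2)(q)\,\big[y_1P^2+(y_2+\xi y_3)q^2\big].
\end{aligned}
$$

Here $(V^2)(q)$ is the Fourier transform of $V^2(r)$. Up to $\mathcal O(\epsilon^2)$,

$$u=\tfrac{1-2\epsilon}{4}-\tfrac{1-\epsilon}{2}c,\qquad y_1=(1-\epsilon)\big(\tfrac74-2c\big),\qquad y_2=\tfrac{27\epsilon-30}{16}+\tfrac{9-12\epsilon}{8}c,\qquad y_3=\tfrac14+\tfrac{\epsilon}{8}c .$$

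We take $u$, $y_1$ and $y_2$ from Ref. [10]. The value of $y_3$ is determined below.

Near the origin $V=-\tilde g\,r^{-1+2\epsilon}$ and $\psi/\psi(0)=1-\tilde g\,r^{1+2\epsilon}/(2+4\epsilon)$. Splitting the radial integrals at a small radius gives

$$Q\equiv\langle(\nabla V)^2\rangle=-32\Big(\frac1{4\epsilon}+\ln\frac{\mu}{2\kappa}\Big),\qquad \langle V^3\rangle=Q-16 .$$

The pole is understood to carry the $d$-dimensional factor $\langle\nabla^2V\rangle/8$, which also multiplies the contact counterterm.

The equation of motion, together with $\langle V\rangle=-2$, $\langle V^2\rangle=8$ and $V\delta(\mathbf r)=0$, gives

$$\langle p^6\rangle=-3,\qquad \langle p^4V\rangle=-2,\qquad \langle p^2Vp^2\rangle=Q-2,\qquad \langle q^2P^2V\rangle=8,$$

$$\langle q^4V\rangle=16,\qquad \langle P^2V^2\rangle=8-Q,\qquad \langle q^2V^2\rangle=-2Q .$$

Therefore

$$
\langle\mathcal H_4\rangle=\tfrac{43}{8}-\tfrac{23}{32}Q+(1-\xi)\Big[\tfrac{15}{8}-\frac{Q}{32(d-1)}\Big]+y_1\Big(4-\frac Q2\Big)-(y_2+\xi y_3)Q . \tag{16}
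$$

For the $S$-wave iteration of $\mathcal H_2$ we use $(\nabla^2V)\psi=-KV\psi-2\nabla V\cdot\nabla\psi$. The $S$-wave part of $\mathcal H_2\psi$ is then $\frac\xi4KV\psi+\Phi$, where

$$\Phi=\big[-\tfrac14-\tfrac32V+(u-\tfrac54)V^2\big]\psi-\tfrac{3-\xi}{2}\nabla V\cdot\nabla\psi .$$

In the terms that contain $KV\psi$ the Green function cancels. They follow from

$$\langle VKV\rangle=-2\int V\psi\,\nabla V\cdot\nabla\psi=Q .$$

The iteration of $\Phi$ is finite. In three dimensions $\Phi=(-\frac14-\frac32V+\tau V^2)\psi$, with $\tau=u-\frac12-\frac\xi4$. The operator $p^2+(1+t)V+\tau V^2$ has the exact eigenvalue

$$-(1+t)^2\Big/\Big(\tfrac12+\sqrt{\tfrac14+4\tau}\Big)^2 .$$

Its quadratic part at $t=-\frac32$ is $-\frac94-24\tau-80\tau^2$. Altogether,

$$
X_S=-\tfrac{1}{16}\xi(\xi+8\tau)Q-3\xi+2\xi^2-\tfrac94-24\tau-80\tau^2 . \tag{17}
$$

For the $D$ wave, let $n_{ij}=\hat r_i\hat r_j-\delta_{ij}/d$. The traceless part of $(\partial_i\partial_jV)\psi$ equals

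$$\tfrac{d-2}{2}\big[K\,n_{ij}V\psi+2n_{ij}\nabla V\cdot\nabla\psi\big].$$

In three dimensions $Kn_{ij}\psi=6n_{ij}\psi/r^2$. The radial part of the iteration is thus

$$-\tfrac14\big\{[2d-(d-2)^2]\,Q+\tfrac{16}3\big\},\qquad 2d-(d-2)^2=5+\mathcal O(\epsilon^2).$$

The angular variance of $\mathcal T(\hat{\mathbf r})$ is $\xi(d-\xi)$. Hence

$$
X_D=-\tfrac1{64}\,\xi(d-\xi)\big(5Q+\tfrac{16}{3}\big). \tag{18}
$$

Adding Eqs. (16)–(18) and using $\epsilon Q\to-8$, we find, in units of $\kappa^6$,

$$
X=\Big[\tfrac12+\tfrac58c-\big(\tfrac16+\tfrac c3\big)\mathbf S^2\Big]Q-\tfrac{417}{8}-75c-20c^2+\big(\tfrac{914}{27}+\tfrac{220}{9}c\big)\mathbf S^2 . \tag{19}
$$

**The non-Abelian part of $y_3$.** We use the two-gluon cut of the spin-averaged amplitude at $\mathbf p'=-\mathbf p$. Let $E_p^2=1+q^2/4$ and $t_0=q/(2E_p)$, and let $tq/2$ be the energy of a cut gluon.

The Abelian Compton amplitude is diagonal in the linear polarizations, with denominator $E_p^2(t^2-t_0^2)$. Its numerator is proportional to $t^2$ for the $d-2$ polarizations normal to the scattering plane, and to $t^2-2$ for the remaining one.

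The term linear in $C_A$ contains no Coulomb iteration. It is the product of two color-ordered amplitudes, each proportional to the Abelian one times $E_p(t-t_0)$. Its part odd in $q$ is the residue at $t=-t_0$, which is proportional to

$$\frac1{E_p^2}\frac{d}{dt}\frac{(d-2)t^4+(t^2-2)^2}{(1-t^2)^{\epsilon}}\bigg|_{t=t_0}=-4q(1-\epsilon)\Big[1-\frac{5-2\epsilon}{8}q^2+\dots\Big].$$

The leading term is normalized by $u$. The spin average sets $\xi=1$, and $P^2=q^2/4$ here. So the coefficient of $c$ in $y_1/4+y_2+y_3$ is $(1-\epsilon)(5-2\epsilon)/8$. This gives the term $\epsilon c/8$ in $y_3$.

**The Abelian part of $y_3$.** Write it as $\omega_0+\epsilon\omega_1$. After the ultrasoft subtraction, the two-loop contact coefficient of Ref. [10] retains the pole

$$\frac{\pi^2}{\epsilon}\Big[2C_F^2+\tfrac52C_AC_F-\big(\tfrac23C_F^2+\tfrac43C_AC_F\big)\mathbf S^2\Big].$$

It enters $X$ with the factor $2/(\pi^2C_F^2)$. The single choice $\omega_0=\frac14$ cancels all four structures.

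The constant $\omega_1$ adds $8\omega_1\xi$ to $X$ and is fixed by positronium. We compare the purely rational terms of the non-annihilation $m\alpha^6$ shifts, for the hyperfine splitting and for the spin average:

$$\big(\tfrac{457}{432}-\tfrac{\omega_1}{3}\big)-\tfrac{271}{144}=\tfrac{331}{432}-\tfrac{79}{48}+\tfrac1{18},$$

$$\big(-\tfrac{97}{4608}+\tfrac{\omega_1}{8}\big)+\tfrac{1405}{3456}=-\tfrac{901}{4608}+\tfrac{97}{144}-\tfrac5{54}.$$

On the left are $X/64$ and the QED limit of the two-loop contact terms of Ref. [10]. On the right are the known recoil, radiative-recoil and radiative terms [17]. Each equation gives $\omega_1=0$, so one of them is an independent test of Eq. (19).

Since Eq. (2) is quoted at $\mu=q$, pole cancellation replaces $Q$ by $-32\langle\ln(q/2\kappa)\rangle$. The normalized contact average of this logarithm is 1, by Table 1. The contribution to the energy is $E^C\alpha_s^4e_X$, with

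$$
e_X=\tfrac{545}{128}C_F^4+\tfrac{95}{16}C_AC_F^3+\tfrac54C_A^2C_F^2-\big(\tfrac{529}{216}C_F^4+\tfrac{79}{36}C_AC_F^3\big)\mathbf S^2 . \tag{20}
$$

### 3.5. Total correction

Equations (9), (11), (13) and (20) combine into our main result:

$$
\boxed{\ \delta E_1^{(4)}=\alpha_s^4E^C\Big[\frac{e_{\rm stat}}{\pi^4}+\frac{e_{\rm rel}+e_{\rm us}}{\pi^2}+e_X\Big]\ } \tag{21}
$$

Taken one order lower, the formulas of Sects. 3.1–3.3 reproduce the N³LO result of Ref. [4] at $\mu=\mu_s$, without its annihilation term. The first row of Table 1 reproduces the known term $(-\frac{5\pi^2}3+20\zeta_3+\frac{\pi^4}9)\beta_0^2a^2$ in $|\psi(0)|^2$ [18].

For $n_l=4$ and $5$ the inputs are [5,19]

$$a_1=\tfrac{53}9,\ \tfrac{43}9;\qquad a_2=211.085,\ 155.842;\qquad a_3=3161.0,\ 1461.3;$$

$$\hat\beta_2=12.6985,\ 5.6534;\qquad \hat\beta_3=62.775,\ 37.704 .$$

At $S=0$, $L=0$, $a_4=b_3=0$ and $\mathcal B=\mathcal B_\infty$, the four contributions to the bracket in Eq. (21) are:

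| $n_l$ | $e_{\rm stat}/\pi^4$ | $e_{\rm rel}/\pi^2$ | $e_{\rm us}/\pi^2$ | $e_X$ |
|---|---|---|---|---|
| 4 | 453.16 | 13.36 | 32.42 | 75.68 |
| 5 | 294.66 | 1.41 | 33.35 | 75.68 |

With upper entries for bottom ($n_l=4$) and lower entries for top ($n_l=5$), the full result is

$$
\begin{aligned}
\frac{\delta E_1^{(4)}}{\alpha_s^4E^C}={}&\binom{574.6}{405.1}-\binom{72.75}{67.67}L-\binom{1.737}{1.348}L^2
-\mathbf S^2\Big[\binom{11.99}{9.73}+\binom{6.078}{6.515}L+\binom{2.822}{2.672}L^2\Big]\\
&+8.02\times10^{-5}\,a_4-0.135\,b_3-\binom{9.41}{8.66}(\mathcal B-\mathcal B_\infty).
\end{aligned}\tag{22}
$$

No large-$N_c$ approximation is made in Eq. (22), since $\mathcal B_\infty$ serves only as a reference value.

## 4. APPLICATION TO $t\bar t$ THRESHOLD PRODUCTION

The large static term in Eq. (22) reflects the use of the pole mass. We therefore pass to the potential-subtracted mass [20], defined here by

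$$m_{PS}=m_t-\delta m,\qquad \delta m=\frac{C_F}{\pi}\int_0^{\mu_f}\alpha_V(q)\,dq .$$

From now on $\mu_s$ and $E^C$ are formed with $m_{PS}$, and we take $n_l=5$ and $S=1$. For the choice $\mu_f=\pi\mu_s/4$,

$$\frac{\delta m}{|E^C|}=\sum_j\frac{\mathcal D^j\alpha_V}{\alpha_s}\sum_{i\le j}\frac{\ln^i(4/\pi)}{i!}=1+5.9538a+64.456a^2+865.07a^3+(14508.9+\hat a_4)a^4 .$$

The static energy of Sect. 3.1 is $-|E^C|z^2$, with

$$z^2=1+10.0556a+123.081a^2+1665.41a^3+(28702.2+2\hat a_4)a^4 .$$

The unknown coefficient $a_4$ therefore cancels in the mass $M_{1S}=2m_{PS}+2\delta m+E_1$.

Two further pieces are needed. The non-static terms of lower order are

$$E^C\big[3.963\,\alpha_s^2+(26.746-15.297L)\,\alpha_s^3\big].$$

Re-expanding the binding energy in $\delta m$, with $\partial\ln\kappa/\partial\ln m_t=1-v_1-v_2+2v_1^2$, adds

$$E^C\big(0.444\,\alpha_s^2+1.180\,\alpha_s^3+6.53\,\alpha_s^4\big).$$

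The sum of all terms is

$$
\begin{aligned}
M_{1S}=2m_{PS}+|E^C|\Big\{&1+0.590\,\alpha_s-3.817\,\alpha_s^2+(15.30L-25.84)\,\alpha_s^3\\
&+\big[-94.3+80.70L+6.69L^2+0.135\,b_3+8.66(\mathcal B-\mathcal B_\infty)\big]\alpha_s^4\Big\}.
\end{aligned}\tag{23}
$$

As an illustration take $m_{PS}=171.5$ GeV and $\alpha_s(\mu_s)=0.14$, so that $\mu_f\approx25$ GeV. Order by order,

$$M_{1S}-2m_{PS}=\big\{1494+123-112-1+\big[34+0.08\,b_3+5.0\,(\mathcal B-\mathcal B_\infty)\big]\big\}\ {\rm MeV}.$$

The third-order term is small because its logarithm and its constant nearly cancel. The evaluated part of the fourth order does not cancel to the same degree. It raises the level by 34 MeV, which corresponds to a shift of about $-17$ MeV in the extracted mass. The size of the N³LO term is thus not a safe estimate of the truncation error.

A final N⁴LO number requires $b_3$, the integral (14) at $N_c=3$, and the annihilation contact term. A prediction for the peak of the cross section also needs the finite-width shift discussed in Ref. [4], which we have not reconsidered.
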